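\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\mun}{\tilde{\mu}_{n,\rho}}

\title{The Curie--Weiss model of self-organized criticality\\ through independent spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the fluctuation theorem of Cerf and Gorny for their Curie--Weiss model of self-organized criticality: the sum $S_n$ of the spins is of order $n^{3/4}$, with a limiting law $C\exp(-cx^4)\,dx$. Up to a simple weight, the model is a mixture of product measures indexed by one real parameter. The theorem then follows from Laplace's method for a single deterministic function and a computation of means and variances. The proof uses no large deviations, and it applies to every nondegenerate symmetric distribution with a finite fourth moment.
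\end{abstract}

\section{Introduction}

Self-organized criticality (SOC) is the name given by Bak, Tang and Wiesenfeld~\cite{BTW} to the tendency of some large systems to reach a critical state although none of their parameters has been tuned. Few models of this phenomenon can be analyzed rigorously. One of them was built by Cerf and Gorny~\cite{CG} from the generalized Ising Curie--Weiss model of Ellis and Newman~\cite{EN}.

In the model of~\cite{EN}, spins $x_1,\ldots,x_n$ with a symmetric law $\rho$ of variance $\sigma^2$ are coupled by the weight $\exp(\beta S_n^2/(2n))$, where $S_n=x_1+\cdots+x_n$, and the critical point is $\beta=1/\sigma^2$. Cerf and Gorny substitute for $\beta$ the empirical quantity $n/T_n$, where $T_n=x_1^2+\cdots+x_n^2$. The weight becomes $\exp(S_n^2/(2T_n))$ and contains no parameter. Their main theorem says that the fluctuations are nevertheless critical: with $\mu_4$ the fourth moment of $\rho$, the law of $\mu_4^{1/4}S_n/(\sigma^2n^{3/4})$ converges to a law with density proportional to $\exp(-s^4/12)$. They assume that $\rho$ has an even density, that $e^{v_0z^2}$ is $\rho$-integrable for some $v_0>0$, and that the density satisfies an $\mathrm{L}^p$ condition. Their proof combines a study of the Cram\'er transform of $(Z,Z^2)$, where $Z$ has law $\rho$, with a variant of Varadhan's lemma and a local limit theorem. Gorny solved the Gaussian case by a direct computation~\cite{G1}, and he later replaced the density hypothesis by a Cram\'er condition~\cite{G2}.

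The simplest earlier proof that we know is due to Gorny and Varadhan~\cite{GV}. It has two parts. They first find the limit of the self-normalized sum $S_n/(n^{1/4}\sqrt{T_n})$ when $\rho$ is symmetric with five moments. For this they add an independent Gaussian variable (the Hubbard--Stratonovich transformation), condition on the moduli of the spins, and apply Laplace's method to a random exponent, which they control by a convexity inequality. To return to $S_n$, they then need the convergence of $T_n/n$ under the interacting measure. They take it from Section~3 of~\cite{G2}, where it is derived, under the exponential moment hypothesis, from Cram\'er's theorem, Varadhan's lemma and a conditioning argument.

We obtain here the joint limit of $S_n/n^{3/4}$ and $T_n/n$ in one step, for every nondegenerate symmetric $\rho$ with four moments. We too start from a Gaussian integral, but we scale its variable so that the integrand is a product over the spins:
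\begin{equation}\label{gauss}
\ind_{\{T_n>0\}}\exp\Big(\frac{S_n^2}{2T_n}\Big)
=\frac{1}{\sqrt{2\pi}}\int_\R\sqrt{T_n}\,\prod_{i=1}^n e^{\lambda x_i-\lambda^2x_i^2/2}\,d\lambda .
\end{equation}
For fixed $\lambda$, apart from the factor $\sqrt{T_n}$, the spins are independent and identically distributed. Hence there is no random exponent to control, and the behavior of both $S_n$ and $T_n$ is read from their means and variances. The factor $\sqrt{T_n}$ is close to $\sigma\sqrt n$ when $\lambda$ is small. When $\lambda$ is large, it is what makes the integral converge, without any hypothesis on $\rho$ near the origin.

The ingredients have earlier sources. Formula~\eqref{gauss} underlies the method of mixtures of Robbins and Siegmund~\cite{RS}, which de la Pe\~na, Klass and Lai~\cite{PKL} developed for self-normalized processes. It is also the case $p=2$ of the generalized Hubbard--Stratonovich transform of Dey and Kim~\cite{DK}, whose work is the closest to ours in method. They use their transform to compute the free energy of self-normalized Curie--Weiss models, and to represent the spins as conditionally independent variables and find their fluctuations in the models on $\ell^p$ spheres (for $p=2$, this corresponds to a Gaussian $\rho$). For conditional independence in the classical model, see Papangelou~\cite{Pap}. Tilting by $e^{\lambda x-\lambda^2x^2/2}$ is a standard device for self-normalized sums~\cite{JSW}. The fact that this function has $\rho$-integral less than $1$, for $\rho$ symmetric and $\lambda\neq0$, was used by Cerf and Gorny~\cite{CG2} to simplify their lower bound on the Cram\'er transform. Our contribution is to draw from~\eqref{gauss} a complete and elementary proof of the limit theorems for a general $\rho$.

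Section~\ref{model} recalls the model. Section~\ref{theorems} contains the statements and the mixture formula. We study the mixing weight in Section~\ref{expansion} and conclude in Section~\ref{proof}. Section~\ref{nonsym}, which is not needed for the main results, shows that the same proof covers some nonsymmetric distributions.

\section{The model}\label{model}

Throughout, $\rho$ is a probability measure on $\R$, different from $\delta_0$, with a finite fourth moment. We write $\mu_j$ for its $j$th moment and we set $\sigma^2=\mu_2>0$. We view
\[
S_n=x_1+\cdots+x_n\qquad\text{and}\qquad T_n=x_1^2+\cdots+x_n^2
\]
as random variables on $\R^n$. The model of~\cite{CG} is the probability measure
\[
d\mun=\frac1{Z_n}\exp\Big(\frac{S_n^2}{2T_n}\Big)\ind_{\{T_n>0\}}\,d\rho^{\otimes n}.
\]
The normalizing constant $Z_n$ is positive because $\rho\neq\delta_0$, and it is finite because $S_n^2\leq nT_n$.

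\section{Convergence theorems}\label{theorems}

We shall prove the following law of large numbers and fluctuation theorem.

\begin{theo}\label{LLN}
Let $\rho\neq\delta_0$ be a symmetric probability measure on $\R$ with a finite fourth moment. Under $\mun$, the pair $(S_n/n,T_n/n)$ tends to $(0,\sigma^2)$ in probability.
\end{theo}

\begin{theo}\label{fluct}
Let $\rho\neq\delta_0$ be a symmetric probability measure on $\R$ with a finite fourth moment. Under $\mun$,
\[
\frac{\mu_4^{1/4}S_n}{\sigma^2n^{3/4}}
\ \mathop{\longrightarrow}^{\mathcal L}_{n\to\infty}\
\Big(\frac43\Big)^{1/4}\Gamma\Big(\frac14\Big)^{-1}\exp\Big(-\frac{s^4}{12}\Big)\,ds .
\]
\end{theo}

The measures considered in Theorems~1 and~2 of~\cite{CG} are symmetric and nondegenerate, and they integrate $e^{v_0z^2}$ for some $v_0>0$. Both of those theorems are therefore special cases of the statements above.

Let us write the model as a mixture. We set
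\[
\forall t,\lambda\in\R\qquad k(t)=e^{t-t^2/2},\qquad \psi(\lambda)=\int_\R k(\lambda x)\,d\rho(x).
\]
The function $k$ is positive, all its derivatives (including $k$ itself) are bounded, and $\int_\R k(t)\,dt=\sqrt{2\pi e}$. Thus $\psi$ is positive and continuous, with $\psi(0)=1$. We define the probability measure
\[
d\rho_\lambda(x)=\frac{k(\lambda x)}{\psi(\lambda)}\,d\rho(x),
\]
and we denote by $\E_\lambda$ the expectation under the product measure $\rho_\lambda^{\otimes n}$.

\begin{prop}\label{mixture}
For any $n\geq1$ and any bounded measurable function $F$ on $\R^n$,
\[
Z_n\,\E_{\mun}(F)=\frac1{\sqrt{2\pi}}\int_\R\psi(\lambda)^n\,\E_\lambda\big(\sqrt{T_n}\,F\big)\,d\lambda .
\]
\end{prop}

\begin{proof}
If $T_n>0$, completing the square gives
\[
\int_\R e^{\lambda S_n-\lambda^2T_n/2}\,d\lambda=\sqrt{\frac{2\pi}{T_n}}\,\exp\Big(\frac{S_n^2}{2T_n}\Big),
\]
which is~\eqref{gauss}. If $T_n=0$, both sides of~\eqref{gauss} vanish. We multiply~\eqref{gauss} by $F$ and integrate with respect to $\rho^{\otimes n}$. Fubini's theorem applies since $Z_n<+\infty$.
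\end{proof}

The strategy is now plain. The weight $\psi(\lambda)^n$ confines $\lambda$ to the scale $n^{-1/4}$, and for such $\lambda$ the independent spins have a sum close to $n\sigma^2\lambda$.

\section{Expansion of $\psi$ around its maximum}\label{expansion}

\begin{lem}\label{lempsi}
If $\rho$ is symmetric, then $\psi(\lambda)=1-\mu_4\lambda^4/12+o(\lambda^4)$ as $\lambda\to0$, and there exists $c>0$ such that
\[
\forall\lambda\in\R\qquad\psi(\lambda)\leq\exp\big(-c\min(\lambda^4,1)\big).
\]
\end{lem}

\begin{proof}
We have $k(t)=1+t-t^3/3-t^4/12+O(t^5)$ near $0$. Since the derivatives of $k$ are bounded and $\mu_4$ is finite, we may differentiate $\psi$ four times under the integral, and Taylor's formula gives
\begin{equation}\label{taylor}
\psi(\lambda)=1+\mu_1\lambda-\frac{\mu_3}{3}\lambda^3-\frac{\mu_4}{12}\lambda^4+o(\lambda^4).
\end{equation}
By symmetry, $\mu_1=\mu_3=0$, which proves the first claim. Symmetry also yields, since $\cosh t<e^{t^2/2}$ for $t\neq0$ and $\rho\neq\delta_0$,
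\begin{equation}\label{less}
\forall\lambda\neq0\qquad\psi(\lambda)=\int_\R\cosh(\lambda x)\,e^{-\lambda^2x^2/2}\,d\rho(x)<1 .
\end{equation}
Therefore the function
\[
h(\lambda)=\frac{1-\psi(\lambda)}{\min(\lambda^4,1)}
\]
is continuous and positive on $\R\setminus\{0\}$. It tends to $\mu_4/12>0$ at $0$ and, by dominated convergence, to $1-\rho(\{0\})>0$ at $\pm\infty$. Its infimum $c$ is thus positive, and the second claim follows from $1-u\leq e^{-u}$.
\end{proof}

Formula~\eqref{taylor} explains why the model is critical and why the exponent $3/4$ is universal: whatever $\rho$ is, there is no term in $\lambda^2$, and the term in $\lambda^4$ does not vanish.

\section{Proof of Theorems~\ref{LLN} and~\ref{fluct}}\label{proof}

We set $V_n=(S_n/n^{3/4},T_n/n)$, and for $j\leq4$ we denote by $m_j(\lambda)$ the $j$th moment of $\rho_\lambda$. By dominated convergence, $m_j$ is continuous, with $m_j(0)=\mu_j$.

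\begin{lem}\label{lemL2}
Suppose that $\mu_1=0$. Let $s\in\R$ and $\lambda_n=sn^{-1/4}$. Then
\[
\E_{\lambda_n}\big(\|V_n-(\sigma^2s,\sigma^2)\|^2\big)\mathop{\longrightarrow}_{n\to\infty}0 .
\]
\end{lem}

\begin{proof}
Since $\mu_1=0$, $k'$ is bounded and $k'(0)=1$, dominated convergence gives
\[
\frac{m_1(\lambda)}{\lambda}=\frac1{\psi(\lambda)}\int_\R x\,\frac{k(\lambda x)-1}{\lambda}\,d\rho(x)\mathop{\longrightarrow}_{\lambda\to0}\sigma^2 .
\]
Under $\rho_{\lambda_n}^{\otimes n}$, the two coordinates of $V_n$ have means $n^{1/4}m_1(\lambda_n)\to\sigma^2s$ and $m_2(\lambda_n)\to\sigma^2$. By independence, their variances are at most $m_2(\lambda_n)/\sqrt n$ and $m_4(\lambda_n)/n$, which go to $0$.
\end{proof}

Let now $\rho$ be symmetric, and let $f:\R^2\to[-1,1]$ be continuous. By Proposition~\ref{mixture},
\[
\frac{\sqrt{2\pi}\,Z_n}{n^{1/4}}\,\E_{\mun}\big(f(V_n)\big)
=\frac1{n^{1/4}}\int_\R\psi(\lambda)^n\,\E_\lambda\big(\sqrt{T_n}\,f(V_n)\big)\,d\lambda=A_n+B_n,
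\]
where $A_n$ and $B_n$ are the contributions of $|\lambda|\leq1$ and $|\lambda|>1$.

In $A_n$ we substitute $\lambda=sn^{-1/4}$:
\[
A_n=\int_{|s|\leq n^{1/4}}\psi\big(sn^{-1/4}\big)^n\;\E_{sn^{-1/4}}\Big(\sqrt{T_n/n}\;f(V_n)\Big)\,ds .
\]
Fix $s$. By Lemma~\ref{lempsi}, the first factor of the integrand tends to $e^{-\mu_4s^4/12}$. The second factor differs from $\sigma\,\E_{sn^{-1/4}}(f(V_n))$ by at most $\E_{sn^{-1/4}}|T_n/n-\sigma^2|/\sigma$, so by Lemma~\ref{lemL2} it tends to $\sigma f(\sigma^2s,\sigma^2)$. Moreover, by Lemma~\ref{lempsi} and the Cauchy--Schwarz inequality, the integrand is bounded in absolute value by $e^{-cs^4}\max_{[-1,1]}\sqrt{m_2}$. Dominated convergence yields
\[
A_n\mathop{\longrightarrow}_{n\to\infty}\sigma\int_\R f(\sigma^2s,\sigma^2)\,e^{-\mu_4s^4/12}\,ds .
\]

For $B_n$ we use $\sqrt{T_n}\leq|x_1|+\cdots+|x_n|$, which implies
\[
\psi(\lambda)^n\,\E_\lambda\big(\sqrt{T_n}\big)\leq n\,\psi(\lambda)^{n-1}\int_\R|x|\,k(\lambda x)\,d\rho(x).
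\]
We have $\psi(\lambda)\leq e^{-c}$ for $|\lambda|>1$, and $\int_\R|x|\,k(\lambda x)\,d\lambda\leq\sqrt{2\pi e}$ for every $x$. Hence, by Fubini's theorem,
\[
|B_n|\leq\sqrt{2\pi e}\;n^{3/4}e^{-c(n-1)}\mathop{\longrightarrow}_{n\to\infty}0 .
\]

Dividing the limit of $A_n+B_n$ by the same limit for $f=1$, we get
\[
\E_{\mun}\big(f(V_n)\big)\mathop{\longrightarrow}_{n\to\infty}
\frac{\int_\R f(\sigma^2s,\sigma^2)\,e^{-\mu_4s^4/12}\,ds}{\int_\R e^{-\mu_4s^4/12}\,ds}.
\]
In other words, under $\mun$, the pair $(S_n/n^{3/4},T_n/n)$ converges in law to $(\sigma^2\mu_4^{-1/4}Y,\sigma^2)$, where $Y$ has a density proportional to $e^{-s^4/12}$. This implies Theorem~\ref{LLN}. Since
\[
\int_\R e^{-s^4/12}\,ds=\frac{12^{1/4}}{2}\,\Gamma\Big(\frac14\Big)=\Big(\frac34\Big)^{1/4}\Gamma\Big(\frac14\Big),
\]
it also implies Theorem~\ref{fluct}.\qed

\section{Nonsymmetric distributions}\label{nonsym}

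Symmetry was used only to obtain $\mu_1=\mu_3=0$ and the inequality $\psi<1$ in~\eqref{less}. This inequality alone is sufficient, and it is nearly necessary.

\begin{prop}
Let $\rho\neq\delta_0$ be a probability measure on $\R$ with a finite fourth moment.
\begin{itemize}
\item[(a)] If $\psi(\lambda)<1$ for all $\lambda\neq0$, then the conclusions of Theorems~\ref{LLN} and~\ref{fluct} hold.
\item[(b)] If $\psi(\lambda)>1$ for some $\lambda$, in particular if $\mu_1\neq0$ or $\mu_3\neq0$, then the conclusion of Theorem~\ref{LLN} fails.
\end{itemize}
\end{prop}

\begin{proof}
Expansion~\eqref{taylor} holds without symmetry. It shows that $\psi$ exceeds $1$ at some points near $0$ unless $\mu_1=\mu_3=0$. Under the hypothesis of~(a), these two moments therefore vanish, and the proofs of Sections~\ref{expansion} and~\ref{proof} apply unchanged.

For~(b), the inequality $S_n^2/(2T_n)\geq\lambda S_n-\lambda^2T_n/2$, valid when $T_n>0$, gives $Z_n\geq\psi(\lambda)^n-1$. We choose $\varepsilon>0$ with $\varepsilon^2<\sigma^2\ln\psi(\lambda)$. Then
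\[
\mun\Big(\frac{|S_n|}{n}\leq\varepsilon,\ \frac{T_n}{n}\geq\frac{\sigma^2}{2}\Big)
\leq\frac{e^{n\varepsilon^2/\sigma^2}}{\psi(\lambda)^n-1}\mathop{\longrightarrow}_{n\to\infty}0 .\qedhere
\]
\end{proof}

Case~(a) does contain nonsymmetric measures. Take any symmetric $\rho'\neq\delta_0$ with four moments, and let $\rho''=(\delta_{-3}+5\delta_{-1}+4\delta_2)/10$, whose first and third moments vanish. The function $h$ in the proof of Lemma~\ref{lempsi} depends affinely on the measure. It has a positive infimum for $\rho'$, and by~\eqref{taylor} it is bounded for $\rho''$. Thus $(1-\eta)\rho'+\eta\rho''$ satisfies~(a) for all small $\eta>0$. We do not treat the borderline case where $\psi\leq1$ with equality at some $\lambda\neq0$.

\begin{thebibliography}{99}

\bibitem{BTW} P. Bak, C. Tang and K. Wiesenfeld. Self-organized criticality: An explanation of $1/f$ noise. \emph{Phys. Rev. Lett.} \textbf{59} (1987) 381--384.

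\bibitem{CG} R. Cerf and M. Gorny. A Curie--Weiss model of self-organized criticality. \emph{Ann. Probab.} \textbf{44} (2016) 444--478.

\bibitem{CG2} R. Cerf and M. Gorny. A lower bound on the relative entropy with respect to a symmetric probability. arXiv:1407.0836 (2014).

\bibitem{PKL} V. H. de la Pe\~na, M. J. Klass and T. L. Lai. Self-normalized processes: Exponential inequalities, moment bounds and iterated logarithm laws. \emph{Ann. Probab.} \textbf{32} (2004) 1902--1933.

\bibitem{DK} P. S. Dey and D. Kim. Curie--Weiss model under $\ell^p$ constraint and a generalized Hubbard--Stratonovich transform. arXiv:2407.04875 (2024).

\bibitem{EN} R. S. Ellis and C. M. Newman. Limit theorems for sums of dependent random variables occurring in statistical mechanics. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{44} (1978) 117--139.

\bibitem{G1} M. Gorny. A Curie--Weiss model of self-organized criticality: The Gaussian case. arXiv:1306.1561 (2013).

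\bibitem{G2} M. Gorny. The Cram\'er condition for the Curie--Weiss model of SOC. \emph{Braz. J. Probab. Stat.} \textbf{30} (2016) 401--431.

\bibitem{GV} M. Gorny and S. R. S. Varadhan. Fluctuations of the self-normalized sum in the Curie--Weiss model of SOC. arXiv:1503.04415 (2015).

\bibitem{JSW} B.-Y. Jing, Q.-M. Shao and Q. Wang. Self-normalized Cram\'er-type large deviations for independent random variables. \emph{Ann. Probab.} \textbf{31} (2003) 2167--2215.

\bibitem{Pap} F. Papangelou. On the Gaussian fluctuations of the critical Curie--Weiss model in statistical mechanics. \emph{Probab. Theory Related Fields} \textbf{83} (1989) 265--278.

\bibitem{RS} H. Robbins and D. Siegmund. Boundary crossing probabilities for the Wiener process and sample sums. \emph{Ann. Math. Statist.} \textbf{41} (1970) 1410--1429.

\end{thebibliography}

\end{document}
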